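\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\def\Ext{\operatorname{Ext}}
\def\N{\mathbb{N}}
\def\K{\mathbb{K}}
\def\vp{\varpi}

\title{An elementary approach to stability constants and the topology of Ext}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabello S\'anchez and Castillo proved that $\Ext(X,Y)$ is Hausdorff exactly when bounded quasilinear maps from $X$ to $Y$ can be uniformly approximated by linear maps, and that $\Ext(X,c_0)$ is Hausdorff and nonzero for every nonseparable weakly compactly generated $\mathcal K$-space $X$. This also settled a problem of Laczkovich and Paulin. We give short proofs of these results in full generality. Both properties of the examples come from one elementary lemma on weakly compact sets.
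\end{abstract}

\maketitle

\section{Introduction}

This note contains a simpler proof of the main result of \cite{cc}. We begin with the two questions that it answers; the terminology is explained in Sections~\ref{back}, \ref{count} and~\ref{affine}.

The space $\Ext(X,Y)$ of extensions of one quasi-Banach space by another has a natural linear topology, and it was asked in \cite{long} whether it can be both nonzero and Hausdorff when $X$ and $Y$ are Banach spaces. Laczkovich and Paulin \cite{lp} asked whether stability of the bounded approximately affine functions on a convex set forces stability of all of them. Cabello S\'anchez and Castillo answered both questions as follows.

\begin{mainthm}[\cite{cc}]
For quasi-Banach spaces $X$ and $Y$, the descriptions of $\Ext(X,Y)$ by exact sequences, by quasilinear maps and by a presentation of $X$ are naturally and topologically equivalent, and $\Ext(X,Y)$ is Hausdorff precisely when $K_0(X,Y)<\infty$.

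If $X$ is a nonseparable weakly compactly generated Banach $\mathcal K$-space, then $K_0(X,c_0)<\infty=K(X,c_0)$, the space $\Ext(X,c_0)$ is Hausdorff and nonzero, and $A_0(B_X,c_0)<\infty=A(B_X,c_0)$.
\end{mainthm}

The substance lies in the two properties of the pair $(X,c_0)$. To bound $K_0(X,c_0)$, the authors of \cite{cc} form a twisted sum, estimate the distance from its quasi-norm to a norm, and apply the weakly compactly generated (WCG) version of Sobczyk's theorem. That $\Ext(X,c_0)\neq0$ is quoted there from \cite[Theorem 3.4]{cgpy}. The proofs of this fact that we know use either the structure theory of WCG spaces, which goes back to Amir and Lindenstrauss \cite{al}, or Parovi\v{c}enko's theorem; for the second route see \cite{y} and \cite[Corollary 4.1(d)]{amp}.

Here both properties are proved directly from Lemma~\ref{key}, whose proof takes three lines. We need no renorming of twisted sums, no projections or Markushevich bases, and no Parovi\v{c}enko theorem. For Hilbert spaces a short computation also replaces Kalton's theorem on $\mathcal K$-spaces, so that one gets a solution of the Laczkovich--Paulin problem from first principles.

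The paper is arranged as follows. Section~\ref{back} fixes the notation. Sections~\ref{nat} and~\ref{haus} prove the first paragraph of the Main Theorem (Theorems 1 and 2 of \cite{cc}). In them the open mapping theorem replaces the uniform lifting estimates of \cite{cc}, and the Hausdorff criterion no longer depends on presentations. Section~\ref{count} contains the examples, followed by an account of the ideas borrowed for them. Section~\ref{affine} passes to affine functions. A reader interested only in the problem of \cite{lp} needs just Sections~\ref{qm}, \ref{count} and~\ref{affine}.

\section{Background on quasilinear maps}\label{back}

\subsection{Notation}\label{qm}
The scalar field $\K$ is real or complex, $B_X$ is the closed unit ball of $X$, and $\mathfrak L(X,Y)$ is the space of operators, that is, bounded linear maps. Maps that are only called linear may be unbounded.

Let $F:X\to Y$ be a homogeneous map between quasi-Banach spaces. Put
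$$
\|F\|=\sup_{x\in B_X}\|F(x)\|,\qquad
Q(F)=\sup_{(x,y)\neq(0,0)}\frac{\|F(x+y)-F(x)-F(y)\|}{\|x\|+\|y\|}.
$$
We call $F$ \emph{bounded} if $\|F\|<\infty$, \emph{quasilinear} if $Q(F)<\infty$, and \emph{trivial} if it is a bounded homogeneous map plus a linear map. Note that $Q(F)\le C\|F\|$, with $C$ depending only on $X$ and $Y$.

The constant $K(X,Y)$ is the infimum of the numbers $k$ such that each quasilinear $F:X\to Y$ satisfies $\|F-L\|\le kQ(F)$ for some linear $L$. Requiring this only of bounded $F$ defines $K_0(X,Y)$. A single nontrivial quasilinear map makes $K(X,Y)$ infinite.

A surjective operator $\pi:Z\to X$ has a linear section $\lambda$. It also has a bounded homogeneous section $s$: use the open mapping theorem to lift one unit vector from each line. The difference $s-\lambda$ is a quasilinear map from $X$ to $\ker\pi$.

\subsection{Spaces of maps}
By the Aoki--Rolewicz theorem we may suppose that $X$ and $Y$ are $p$-normed for some $0<p\le1$; their quasi-norms are then continuous. Let $\mathcal B$ be the quasi-Banach space of bounded homogeneous maps $X\to Y$. Let $\mathcal E$ be the space of quasilinear maps $X\to Y$ modulo linear maps, which is $p$-normed by $Q$. The obvious map $j:\mathcal B\to\mathcal E$ is an operator, and we set
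$$
\mathcal Q(X,Y)=\mathcal E/j(\mathcal B),\qquad Q[F]=\inf_{B\in\mathcal B}Q(F+B).
$$

The next lemma is known, and so is the use of completeness to obtain uniform estimates for quasilinear maps; see \cite[Proposition 3.3]{kalton}, \cite{long,ub} and the monograph \cite{book}. We claim no priority for this method.

\begin{lemma}\label{complete}
The space $\mathcal E$ is complete.
\end{lemma}

\begin{proof}
Fix a Hamel basis of $X$ and represent each class by its unique member $F$ that vanishes on the basis. Induction on the length of the expansion of $x$ gives $\|F(x)\|\le C_xQ(F)$, with $C_x$ independent of $F$. So a Cauchy sequence $(F_n)$ converges pointwise to a homogeneous map $F$, and $Q(F-F_n)\le\liminf_mQ(F_m-F_n)\to0$.
\end{proof}

\subsection{Extensions}
The elements of $\Ext(X,Y)$ are the equivalence classes of exact sequences of quasi-Banach spaces
$$
0\longrightarrow Y\stackrel{\imath}\longrightarrow Z\stackrel{\pi}\longrightarrow X\longrightarrow0 .
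$$
We use the classical algebraic fact that sending such a sequence to $[\imath^{-1}(s-\lambda)]$, with $s$ and $\lambda$ as above, is a linear bijection $\Ext(X,Y)\to\mathcal Q(X,Y)$, natural in both variables \cite{kalton,kp,long}. The semi-quasi-norm of a class in $\Ext(X,Y)$ is, by definition, the infimum of $Q(\imath^{-1}(s-\lambda))$ over its representatives and their bounded homogeneous sections $s$. The choice of $\lambda$ is irrelevant.

\section{Three descriptions of $\Ext$}\label{nat}

A \emph{presentation} of $X$ is a surjective operator $\vp:\ell_q(I)\to X$ with $0<q<p$. Writing $N=\ker\vp$, one defines
$$
\Ext^\vp(X,Y)=\mathfrak L(N,Y)\big/\{v|_N: v\in\mathfrak L(\ell_q(I),Y)\},
$$
with the quotient semi-quasi-norm. As in \cite{cc}, the construction rests on Kalton's theorem that \emph{every quasilinear map from $\ell_q(I)$ to a $p$-Banach space is trivial when $q<p$} \cite[Theorem 3.5]{kalton}. We use that theorem only in this section.

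Let $a:X'\to X$ and $b:Y\to Y'$ be operators. They act on $\mathcal Q$ by $[F]\mapsto[bFa]$. Given a presentation $\vp':\ell_{q'}(I')\to X'$ for the pair $(X',Y')$, with kernel $N'$ and $q'\le q$, lifting the images of the unit vectors gives an operator $\tilde a$ with $\vp\tilde a=a\vp'$. The action on $\Ext^\vp$ is $[u]\mapsto[bu\tilde a|_{N'}]$.

\begin{theorem}\label{equiv}
As functors with values in semi-quasi-Banach spaces, $\Ext$, $\mathcal Q$ and $\Ext^\vp$ are naturally equivalent.
\end{theorem}

\begin{proof}
The space $\mathcal Q(X,Y)$ is complete, being a quotient of $\mathcal E$. If $s$ is one bounded homogeneous section of an extension, the others are the maps $s+\imath B$ with $B\in\mathcal B$. Hence $\Ext(X,Y)\to\mathcal Q(X,Y)$ is an isometry.

Now let $s$ and $\lambda$ be sections of $\vp$ as in Section~\ref{qm}, and put $\Phi=s-\lambda:X\to N$. If $u\in\mathfrak L(N,Y)$ extends to an operator $v$ on $\ell_q(I)$, then $u\Phi=vs-v\lambda$ is trivial. Since $Q(u\Phi)\le\|u\|Q(\Phi)$, the formula $\eta[u]=[u\Phi]$ defines a continuous linear map $\eta:\Ext^\vp(X,Y)\to\mathcal Q(X,Y)$.

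The map $\eta$ is injective. Indeed, if $u\Phi=B+L$ with $B$ bounded and $L$ linear, then
$$
v(z)=u(z-\lambda\vp z)-L\vp z=u(z-s\vp z)+B\vp z
$$
extends $u$. The first expression shows that $v$ is linear, and the second that it is bounded.

Given a quasilinear $F:X\to Y$, Kalton's theorem gives $F\vp=B+L$ with $B$ bounded and $L$ linear on $\ell_q(I)$. Then $u=L|_N=-B|_N$ is an operator, and
$$
F=F\vp s=u\Phi+Bs+L\lambda .
$$
Thus the operator $\mathfrak L(N,Y)\times\mathcal B\to\mathcal E$ given by $(u,B)\mapsto u\Phi+B$ is onto. By Lemma~\ref{complete} it is open, so there is $C$ such that each quasilinear $F$ satisfies $[F]=\eta[u]$ for some $u$ with $\|u\|\le CQ(F)$. Hence $\eta$ is onto and its inverse is continuous.

For naturality, let $\Phi'=s'-\lambda'$ correspond to $\vp'$ and write
$$
\tilde a\Phi'-\Phi a=(\tilde as'-sa)-(\tilde a\lambda'-\lambda a).
$$
Both brackets take values in $N$; the first is bounded and the second is linear. So $[bu\tilde a\Phi']=[bu\Phi a]$. When $a$ and $b$ are identities, this says that a change of presentation is an isomorphism compatible with $\eta$. In particular, requiring $q'\le q$ is no restriction.
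\end{proof}

\section{When $\Ext$ is Hausdorff}\label{haus}

Of Theorem~\ref{equiv} we need here only the isometry between $\Ext$ and $\mathcal Q$.

\begin{theorem}\label{criterion}
For quasi-Banach spaces $X$ and $Y$, the space $\Ext(X,Y)$ is Hausdorff precisely when $K_0(X,Y)<\infty$.
\end{theorem}

\begin{proof}
The quotient $\mathcal E/j(\mathcal B)$ is Hausdorff if and only if $j$ has closed range. As $\mathcal B$ and $\mathcal E$ are complete, the open mapping theorem shows that this happens if and only if there is $C$ such that
$$
\inf_{L\in\ker j}\|B-L\|\le C\,Q(B)\qquad(B\in\mathcal B).
$$
Now $\ker j=\mathfrak L(X,Y)$, and a linear map at finite distance from $B$ is bounded. So this condition says that $K_0(X,Y)<\infty$.
\end{proof}

\section{Counterexamples}\label{count}

A Banach space $X$ is a \emph{$\mathcal K$-space} if $K(X,\K)<\infty$. It is \emph{WCG} if it is the closed linear span of a weakly compact set $W$. Fix such a set.

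For $A\subset X^*$ let $r_A:X\to\K^A$ be the map $x\mapsto(g(x))_{g\in A}$. Call a set $D\subset W$ \emph{$A$-dense} if $r_A(D)$ is dense in $r_A(W)$ for the product topology. Clearly $D$ is $A$-dense if and only if it is $A'$-dense for every finite $A'\subset A$. If $A$ is countable, then $\K^A$ is separable and metrizable, so there is a countable $A$-dense set.

\begin{lemma}\label{key}
Let $D$ be $A$-dense. If $h\in X^*$ vanishes on $D$ and on $\ker r_A$, then $h=0$.
\end{lemma}

\begin{proof}
The weak closure $\overline D$ is weakly compact and $r_A$ is weakly continuous. So $r_A(\overline D)$ is closed, and therefore contains $r_A(W)$. Hence $W\subset\overline D+\ker r_A$, and $h$ vanishes on $W$.
\end{proof}

\begin{example}\label{wcg}
Every WCG Banach space $X$ has the following properties.
\begin{enumerate}
\item[(a)] Unless $X$ is separable, there is a nontrivial quasilinear map $X\to c_0$.
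\item[(b)] $K_0(X,c_0)\le2K_0(X,\K)$.
\end{enumerate}
In particular, when $X$ is also a nonseparable $\mathcal K$-space, we have $K_0(X,c_0)<\infty=K(X,c_0)$, and $\Ext(X,c_0)$ is Hausdorff and nonzero.
\end{example}

\begin{proof}
(a) We choose functionals $\varphi_\alpha\in X^*$, for $\alpha<\omega_1$, by recursion. At stage $\alpha$ take a countable $\{\varphi_\beta:\beta<\alpha\}$-dense set $D_\alpha$. Since $X$ is nonseparable, we can take $\varphi_\alpha$ of norm one vanishing on the countable set $\bigcup_{\beta\le\alpha}D_\beta$.

Let $\alpha_1<\alpha_2<\cdots$ and $A=\{\varphi_{\alpha_n}:n\in\N\}$. The set $D=\bigcup_nD_{\alpha_n}$ is $A$-dense, because each finite part of $A$ lies in $\{\varphi_\beta:\beta<\alpha_n\}$ for some $n$. Every weak* cluster point of $(\varphi_{\alpha_n})$ vanishes on $D$ and on $\ker r_A$, so it is zero by Lemma~\ref{key}. By weak* compactness, $(\varphi_{\alpha_n})$ is weak* null. Every infinite set of ordinals contains an increasing sequence, and so
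\begin{equation}\label{null}
(\varphi_\alpha(x))_{\alpha<\omega_1}\in c_0(\omega_1)\qquad(x\in X).
\end{equation}

Take infinite sets $N_\alpha\subset\N$, for $\alpha<\omega_1$, with finite pairwise intersections. (Identify $\N$ with the rationals and use sequences converging to distinct irrationals.) Let $\pi:\ell_\infty\to\ell_\infty/c_0$ be the quotient map. For finite sums we have $\|\sum t_\alpha\pi(1_{N_\alpha})\|=\max|t_\alpha|$. So by \eqref{null} the formula
$$
Tx=\sum_{\alpha<\omega_1}\varphi_\alpha(x)\,\pi(1_{N_\alpha})
$$
defines an operator $T:X\to\ell_\infty/c_0$ with $\|Tx\|=\sup_\alpha|\varphi_\alpha(x)|$. With $s$ and $\lambda$ sections of $\pi$ as in Section~\ref{qm}, the map $F=(s-\lambda)T:X\to c_0$ is quasilinear.

Suppose that $F=B+L$, where $B:X\to c_0$ is bounded and $L:X\to c_0$ is linear. Then $R=sT-B=\lambda T+L$ is an operator $X\to\ell_\infty$ with $\pi R=T$. Now let $A$ be the countable set of coordinate functionals of $R$, and let $D$ be a countable $A$-dense set. Every $\varphi_\alpha$ vanishes on $\ker r_A=\ker R\subset\ker T$. By \eqref{null}, all but countably many $\varphi_\alpha$ vanish on $D$ too. These are zero by Lemma~\ref{key}, a contradiction.

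\smallskip
(b) Let $F=(f_n):X\to c_0$ be bounded and homogeneous with $Q(F)\le1$, and let $k>K_0(X,\K)$. Choose linear functionals $g_n$ with $\|f_n-g_n\|\le k$. Then $\|g_n\|\le\|F\|+k$, so the weak* closure $M$ of $A=\{g_n:n\in\N\}$ is weak* compact. The members of $M$ vanish on $\ker r_A$. By Lemma~\ref{key}, a countable $A$-dense set separates them. Hence the weak* topology of $M$ is given by a metric $d$.

Among the cluster points of the sequence $(g_m)$, let $h_n$ be one nearest to $g_n$. Then $d(g_n,h_n)\to0$, since by compactness no subsequence can stay away from the set of cluster points. Each $x\in X$ is uniformly continuous on $M$, so
$$
Lx=(g_n(x)-h_n(x))_{n}
$$
defines a linear map $L:X\to c_0$. Since $f_m(x)\to0$, we have
$$
|h_n(x)|\le\limsup_m|g_m(x)|=\limsup_m|g_m(x)-f_m(x)|\le k\|x\|.
$$
Therefore $\|F-L\|\le\sup_n(\|f_n-g_n\|+\|h_n\|)\le2k$.

\smallskip
The last assertion follows from (a), (b), the inequality $K_0(X,\K)\le K(X,\K)$ and Theorem~\ref{criterion}.
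\end{proof}

Part (b) involves only bounded scalar maps, and on a Hilbert space these can be treated by hand.

\begin{example}\label{hilbert}
Every Hilbert space $H$ satisfies $K_0(H,\K)\le3+2\sqrt2$. So for nonseparable $H$ one has $K_0(H,c_0)<12$ and $K(H,c_0)=\infty$.
\end{example}

\begin{proof}
Let $f:H\to\K$ be bounded and homogeneous with $Q(f)\le1$, let $\delta=\inf_{g\in H^*}\|f-g\|$, and fix $\varepsilon>0$. After subtracting a functional we may assume that $m=\|f\|\le\delta+\varepsilon$. Choose a unit vector $e$ with $f(e)$ real and $f(e)\ge m-\varepsilon$. If $y\perp e$ is a unit vector with $f(y)\ge0$, then
$$
m-\varepsilon+f(y)\le|f(e+y)|+2\le\sqrt2\,m+2 .
$$
By homogeneity, $|f(y)|\le((\sqrt2-1)m+2+\varepsilon)\|y\|$ for all $y\perp e$. Write a unit vector $x$ as $te+y$ with $y\perp e$. Then
$$
|f(x)-\langle x,e\rangle f(e)|\le|f(y)|+|t|+\|y\|\le(\sqrt2-1)m+2+\varepsilon+\sqrt2 .
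$$
So the right-hand side is at least $\delta$. Letting $\varepsilon\to0$ we get $\delta\le(\sqrt2-1)\delta+2+\sqrt2$. As $\delta$ is finite, $\delta\le3+2\sqrt2$. The rest follows from Example~\ref{wcg}, since $B_H$ is weakly compact.
\end{proof}

$\bigstar$ The choice of a nearest cluster point in (b) is the device of Veech's proof of Sobczyk's theorem \cite{veech}. We apply it to the coordinates of $F$, whereas \cite{cc} applies its conclusion to a renormed twisted sum. The metrizability of $M$ is a well-known property of WCG spaces; for its role in extending $c_0$-valued operators see \cite{ct13,correa}.

$\bigstar$ Twisting $c_0$ by an almost disjoint family, as in (a), comes from \cite{jl} and \cite{cgpy}; an operator of the same form as $T$ appears in \cite[Theorem 2.3]{ct16}. A family satisfying \eqref{null} can also be obtained from the Amir--Lindenstrauss theorem \cite{al}. Our recursion is a rudimentary form of the closing-off arguments of that theory, and it constructs no projections. In a nonseparable Hilbert space any orthonormal family of size $\aleph_1$ will do.

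$\bigstar$ That Hilbert spaces are $\mathcal K$-spaces is due to Kalton \cite{kalton}. An explicit estimate for bounded maps, with constant $37$, is due to \v{S}emrl, as reported in \cite{ccp}.

\section{Approximately affine functions}\label{affine}

In this section the scalars are real. Let $X$ and $Y$ be Banach spaces. A function $f:B_X\to Y$ is \emph{$1$-affine} if
$$
\|f(tx+(1-t)y)-tf(x)-(1-t)f(y)\|\le1\qquad(x,y\in B_X,\ 0\le t\le1).
$$
The constant $A(B_X,Y)$ of \cite{lp} is the infimum of the numbers $c$ such that every $1$-affine function lies within uniform distance $c$ of an affine one. Requiring this only of bounded functions defines $A_0(B_X,Y)$. The following is \cite[Proposition 2]{cc}, with $2+2K$ in place of $3+6K$.

\begin{proposition}\label{transfer}
For Banach spaces $X$ and $Y$,
$$
K(X,Y)\le A(B_X,Y)\le2+2K(X,Y),
$$
and the same inequalities hold for $K_0$ and $A_0$.
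\end{proposition}

\begin{proof}
If $Q(F)\le1$, then $F$ is $1$-affine on $B_X$. Since $F$ is odd, if an affine function is within $c$ of $F$ on $B_X$, then so is its odd part, which is the restriction of a linear map. This gives the first inequality.

Let $f$ be $1$-affine; we may assume that $f(0)=0$. Its odd part $g$ is $1$-affine, and $\|f(x)-g(x)\|=\frac12\|f(x)+f(-x)\|\le1$. Let $F$ be the homogeneous map that agrees with $g$ on the unit sphere. For unit vectors $u,v$ and $0\le t\le1$ we have $\|g(tu)-tg(u)\|\le1$, so $F$ is within $1$ of $g$ on $B_X$. Consequently
\begin{multline*}
\|F(tu+(1-t)v)-F(tu)-F((1-t)v)\|\\
\le1+\|g(tu+(1-t)v)-tg(u)-(1-t)g(v)\|\le2 .
\end{multline*}
By homogeneity, $Q(F)\le2$. As $f$ is within $2$ of $F$ on $B_X$, the second inequality follows. Both constructions preserve boundedness, which proves the assertion about $K_0$ and $A_0$.
\end{proof}

Combining this with Examples~\ref{wcg} and~\ref{hilbert} completes the proof of the Main Theorem.

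\begin{corollary}
Every nonseparable WCG Banach $\mathcal K$-space $X$ satisfies $A_0(B_X,c_0)<\infty=A(B_X,c_0)$. For a nonseparable Hilbert space $H$ one has $A_0(B_H,c_0)<26$ and $A(B_H,c_0)=\infty$.\hfill$\square$
\end{corollary}

$\bigstar$ The corollary covers complex spaces too, because a complex $\mathcal K$-space is also a real one. Indeed, let $f$ be real-valued and real quasilinear. Then $h(x)=f(x)-if(ix)$ satisfies $h(ix)=ih(x)$, so $|h(cx)-ch(x)|\le4Q(f)|c|\,\|x\|$ for complex $c$. Extending $h$ by complex homogeneity from one unit vector on each complex line gives a map $\tilde h$ with $\|h-\tilde h\|$ and $Q(\tilde h)$ at most a fixed multiple of $Q(f)$. Now approximate $\tilde h$ by a linear functional and take real parts.

\begin{thebibliography}{99}

\bibitem{al} D. Amir and J. Lindenstrauss, \emph{The structure of weakly compact sets in Banach spaces}, Ann. of Math. 88 (1968) 35--46.

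\bibitem{amp} A. Avil\'es, W. Marciszewski and G. Plebanek, \emph{Twisted sums of $c_0$ and $C(K)$-spaces: a solution to the CCKY problem}, Adv. Math. 369 (2020); arXiv:1902.07783.

\bibitem{long} F. Cabello S\'anchez and J. M. F. Castillo, \emph{The long homology sequence for quasi-Banach spaces, with applications}, Positivity 8 (2004) 379--394.

\bibitem{ub} F. Cabello S\'anchez and J. M. F. Castillo, \emph{Uniform boundedness and twisted sums of Banach spaces}, Houston J. Math. 30 (2004) 523--536.

\bibitem{cc} F. Cabello S\'anchez and J. M. F. Castillo, \emph{Stability constants and the homology of quasi-Banach spaces}, Israel J. Math. 198 (2013); arXiv:1307.4382.

\bibitem{book} F. Cabello S\'anchez and J. M. F. Castillo, \emph{Homological Methods in Banach Space Theory}, Cambridge University Press, 2023.

\bibitem{ccp} F. Cabello S\'anchez, J. M. F. Castillo and P. L. Papini, \emph{Seven views on approximate convexity and the geometry of $K$-spaces}, arXiv:math/0505291.

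\bibitem{cgpy} J. M. F. Castillo, M. Gonz\'alez, A. Plichko and D. Yost, \emph{Twisted properties of Banach spaces}, Math. Scand. 89 (2001) 217--244.

\bibitem{correa} C. Correa, \emph{On the $c_0$-extension property}, arXiv:1912.08564.

\bibitem{ct13} C. Correa and D. V. Tausk, \emph{On extensions of $c_0$-valued operators}, J. Math. Anal. Appl. 405 (2013); arXiv:1211.4830.

\bibitem{ct16} C. Correa and D. V. Tausk, \emph{Nontrivial twisted sums of $c_0$ and $C(K)$}, J. Funct. Anal. 270 (2016); arXiv:1505.06727.

\bibitem{jl} W. B. Johnson and J. Lindenstrauss, \emph{Some remarks on weakly compactly generated Banach spaces}, Israel J. Math. 17 (1974) 219--230.

\bibitem{kalton} N. J. Kalton, \emph{The three space problem for locally bounded $F$-spaces}, Compositio Math. 37 (1978) 243--276.

\bibitem{kp} N. J. Kalton and N. T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. 255 (1979) 1--30.

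\bibitem{lp} M. Laczkovich and R. Paulin, \emph{Stability constants in linear spaces}, Constr. Approx. 34 (2011) 89--106.

\bibitem{veech} W. A. Veech, \emph{Short proof of Sobczyk's theorem}, Proc. Amer. Math. Soc. 28 (1971) 627--628.

\bibitem{y} D. Yost, \emph{A different Johnson--Lindenstrauss space}, New Zealand J. Math. 37 (2008) 47--49.

\end{thebibliography}
\end{document}
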